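\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\rb}{\bar\rho}

\begin{document}

\title[Sharp local constancy and exact congruences]{Sharp local constancy and exact congruences for two-dimensional crystalline representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

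\begin{abstract}
Let $p\geq5$ be a prime. We study the crystalline representations $V_{k,a_p}$ with generic irreducible reduction, with no upper bound on the weight or the slope. Away from the exceptional slopes we give an explicit radius of local constancy in the weight, modulo $p$ and modulo higher powers of $p$, and we show under an explicit condition that it yields the exact value of Berger's constant. For non-resonant weights we compute exactly how deep the congruence between $V_{k,a_p}$ and $V_{k',a_p'}$ is. Two examples show that neither exact formula holds without a hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Let $p\geq 5$ be a prime and let $v$ be the valuation on $\bar\Q_p$ with $v(p)=1$. For $k\geq2$ and $a_p\neq0$ of slope $s=v(a_p)>0$, let $V_{k,a_p}$ be the irreducible crystalline representation of $\mathrm{Gal}(\bar\Q_p/\Q_p)$ with Hodge--Tate weights $(0,k-1)$ such that Frobenius on $D_{cris}(V_{k,a_p}^*)$ has trace $a_p$ and determinant $p^{k-1}$. We write $\alpha$ for a Frobenius eigenvalue of least valuation and $\bar V_{k,a_p}$ for the semisimplified reduction. Berger \cite{Be12} proved that $\bar V_{k,a_p}$ is locally constant in $k$ when $k$ is large compared with $s$. \emph{Berger's constant} $m(k,a_p)$ is the least $m\geq 1$, if there is one, for which $\bar V_{k',a_p}$ is constant on $k+p^{m-1}(p-1)\Z_{\geq0}$. A finer invariant is the \emph{depth}
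\[
\dep(V,V')=\inf_{g}\,v\bigl(\tr V(g)-\tr V'(g)\bigr).
\]
When the reductions are irreducible, $V$ and $V'$ have isomorphic lattices modulo $p^N$ if and only if $\dep(V,V')\geq N$ \cite{Ca}.

Write $k=b+c(p-1)+2$ with $2\leq b\leq p$, and put $\nu=\lfloor s\rfloor$. Ganguli and Kumar \cite[Theorem 1.1]{GK2} consider $2\leq c\leq p-1$ and non-integral slopes $1<s<c-\epsilon$, where $\epsilon\in\{0,1,2\}$. If $b\geq c+\nu-1$, $b\neq2\nu+1$ and $(b,\nu)\neq(p,1)$, they prove that $\bar V_{k,a_p}\cong\ind(\omega_2^{b+1+\nu(p-1)})$ and that $m(k,a_p)\leq\lceil s\rceil+c+1$. All these reductions are \emph{generic}, by which we mean of the form
\[
\rb=\ind(\omega_2^{r+1})\otimes\omega^a,\qquad 2\leq r\leq p-3 .
\]
In this article we fix a generic $\rb$, remove the upper bounds on $k$ and $s$, and obtain exact values for Berger's constant and for the depth.

Let $a_1<a_2<\cdots$ be the non-negative integers congruent to $a$ or $a+r$ modulo $p-1$. (The symbol $a_p$ always denotes the trace of Frobenius.) Put $r_i=a_{i+1}-a_i$ and $\ell_i=a_i+a_{i+1}$. Then $\rb\cong\ind(\omega_2^{r_i+1})\otimes\omega^{a_i}$ and $\ell_{i+1}=\ell_i+p-1$. We use the coordinate $y$ on weights given by
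\[
k-2=\ell_1+(p-1)(y-1).
\]
If $\bar V_{k,a_p}\cong\rb$, then $y$ is an integer (compare determinants), and $y\geq1$ by Fontaine--Laffaille theory. Define
\begin{equation}\label{sigma}
\sigma_{2i-1}=\prod_{j=0}^{a_i-1}\frac{p(y-i-j)}{p(y-i)+r_i+2+j},\qquad
\sigma_{2i}=\prod_{j=0}^{a_i}\frac{p(y-i-j)}{p(y-i)+r_i+j},
\end{equation}
and $g_n=\sigma_1\cdots\sigma_n$, $g_0=1$. The function $g_n$ has no pole in $\bar\Z_p$, and its zeros are consecutive positive integers. Let $\cN_y$ be the lower convex hull of the points $(n,v(g_n(y)))$. Let $\cN_{y,\mu}$ be the polygon obtained by using instead the minimum of $v(g_n)$ on $y+p^\mu\bar\Z_p$. A \emph{vertex} is an abscissa at which the slope changes, or $0$. We say that $s$ \emph{belongs to} a vertex if it lies strictly between the two adjacent slopes. We call $s$ \emph{exceptional} if it is the slope of an edge of $\cN_y$ of length at least $2$. Exceptional slopes lie in $\frac k2+\Z$ (Lemma \ref{edges}).

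\begin{theorem}\label{main1}
Suppose that $\bar V_{k,a_p}\cong\rb$ and that $s\geq1$ is not exceptional. Then $m(k,a_p)$ exists if and only if $s$ belongs to an odd vertex $n$ of $\cN_y$. This is always so when $s<\frac{k-2}2$.

Assume that $m(k,a_p)$ exists. Let $\mu$ be the largest value of $v(y-h)$ over the zeros $h$ of $g_n$, with $\mu=0$ if there are none. Let $s^-<s^+$ be the slopes of $\cN_{y,\mu}$ adjacent to $n$, and put
\[
\mu^*=\mu+\max\{0,\ s^--s,\ s-s^+\}.
\]
\begin{enumerate}
\item We have $m(k,a_p)\leq\lfloor\mu^*\rfloor+2$.
\item We have $m(k,a_p)=\lfloor\mu^*\rfloor+2$ if $s\notin\frac k2+\Z$, both $n-1$ and $n+1$ are vertices of $\cN_{y,\mu}$, and either $s^-<s<s^+$ or $\mu^*\geq\mu+1$.
\item If $s<\frac{k-2}{2}$, $t>\mu^*$ and $k'\in k+p^t(p-1)\Z_{\geq0}$, then
\[
\dep(V_{k,a_p},V_{k',a_p})\geq\min\{t-\mu^*,\ k-1-2s\}.
\]
\end{enumerate}
\end{theorem}

Our second result computes the depth itself. Here $a_p$ may vary together with $k$.

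\begin{theorem}\label{main2}
Let $a\geq0$ and $2\leq r\leq p-3$. Let $k=2a+r+2+(p-1)m$, where $m\geq0$ is \emph{non-resonant}, that is,
\begin{equation}\label{NR}
4v(m-l)+3\leq|r+(p-1)l|\quad\text{for all integers $l$ with }-\tfrac{a+r+1}p\leq l\leq a.
\end{equation}
Put
\[
X=\frac{\alpha}{p^a}\cdot\frac{\binom{pm+r+a+1}{a}}{\binom ma},\qquad
Y=\frac{p^{a+1}}{\alpha}\cdot\frac{\binom m{a+1}}{\binom{pm+r+a}{a+1}},
\]
and assume that $v(X)>0$ and $v(Y)>0$. Then $\bar V_{k,a_p}\cong\ind(\omega_2^{r+1})\otimes\omega^a$. If $(k',a_p')$ satisfies the same hypotheses with the same $a$ and $r$, then
\[
\dep(V_{k,a_p},V_{k',a_p'})=\min\{1+v(k-k'),\ v(X-X'),\ v(Y-Y')\}.
\]
\end{theorem}

Suppose that $3\leq r\leq p-4$. Then, however large $a$ is, \eqref{NR} fails on a set of density at most $2\sum_{j\geq1}p^{-j}=\frac2{p-1}$. Condition \eqref{NR} also implies the condition on $n\pm1$ in Theorem \ref{main1}(2); see the proof of Theorem \ref{main2}.

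The hypotheses of the next corollary hold in every case of \cite[Theorem 1.1]{GK2}, since there $\nu<c\leq p-1$ and $b\geq2\nu+2$.

\begin{cor}\label{maincor}
Let $\nu\geq1$, $\nu<s<\nu+1$ and $k=b+c(p-1)+2$, where $2\nu+2\leq b\leq p$, $(b,\nu)\neq(p,1)$, $c\geq0$ and $c\not\equiv0,1,\dots,\nu\bmod p$.
\begin{enumerate}
\item We have $\bar V_{k,a_p}\cong\ind(\omega_2^{b+1+\nu(p-1)})$ and $m(k,a_p)=2$.
\item Let $b\neq2\nu+2$, $k'\in k+(p-1)\Z_{\geq0}$ and let $N$ be an integer with $2\leq N\leq k-1-2s$. Then $V_{k',a_p}$ and $V_{k,a_p}$ are congruent modulo $p^N$ if and only if $k'\equiv k\bmod p^N$.
\end{enumerate}
\end{cor}

One would like the two exact formulas to hold with no side condition. In \S\ref{examples} we show that both then become false. We do not treat exceptional slopes, where the zig-zag phenomenon \cite{Gh} occurs, nor reductions that are reducible or non-generic.

We now compare with earlier work. Upper bounds for $m(k,a_p)$, linear in the slope and for weights up to about $p^2$, are given in \cite{Bh,GK1,GK2}. Rozensztajn \cite[\S9.2]{Ro} gives a radius in terms of the output of her algorithm. Torti \cite{To} proves local constancy modulo prime powers without an explicit radius in the weight. For small slopes $m(k,a_p)$ can be read off from the reductions found in \cite{BuG,BG}. Bhattacharya, Ghate and Vangala \cite{BGV} have recently computed $\bar V_{k,a_p}$ for fractional slopes below $p-1$ and most weights, and Corollary \ref{maincor}(1) essentially follows from their work. Their results concern the reduction only. We know of no earlier exact formula for the depth, or for Berger's constant at unbounded slope.

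The closest work in method is the proof by Liu, Truong, Xiao and Zhao \cite{LTXZ1,LTXZ2} of the ghost conjecture of Bergdall and Pollack \cite{BP}, for $p\geq11$ and very generic \emph{reducible} residual representations; see also \cite{Wa}. Our $g_n$ follow the recipe of \cite{BP}. From \cite{LTXZ1,LTXZ2} we take the use of Pa\v sk\=unas' projective envelope, the power basis and its rank conditions. Lemmas \ref{divisor}(2) and \ref{edges} are analogues of their ghost duality and near-Steinberg ranges. Their theorems do not apply to irreducible $\rb$, so we prove what we need.

\subsection{Outline of the proof}
Let $x$ be a suitable coordinate on the deformation space of $\rb$. The $p$-adic local Langlands correspondence gives a matrix $U(x,y)$ which has $\alpha$ as an eigenvalue exactly when $V_{k,a_p}$ lifts $\rb$ and has coordinate $x$. In \S\ref{polygon} we describe the polygons $\cN$. In \S\ref{minors} we show that they bound all minors of $U$, by studying a disc on which the bound would fail most. In \S\ref{dominant} we compute the dominant coefficients of the characteristic polynomial. The eigenvalue equation then reads $\tau(x)=X+\eta(x)Y+\cdots$, where $\tau$ is a coordinate and $\eta$ is a unit. In \S\ref{results} we compare its solutions at two points, for all choices of $x$.

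\section{Background}

\subsection{The projective envelope}
Let $G=\mathrm{GL}_2(\Q_p)$ and $K=\mathrm{GL}_2(\Z_p)$. Let $I\supset I_1$ be the upper triangular Iwahori subgroup and its pro-$p$ part, $Z_1$ the centre of $I_1$, and $H$ the group of diagonal Teichm\"uller matrices. Let $\langle\cdot\rangle:\Q_p^\times\to1+p\Z_p$ be the projection killing $p$ and the roots of unity. Let $\cO$ be the ring of Witt vectors of a sufficiently large finite field $\F$.

Let $\pi=\pi(r,0,\omega^a)$ be the supersingular representation attached to $\rb$, normalised as in \cite{Br2}. We fix the central character to be the Teichm\"uller lift of that of $\pi$. Let $P$ be the projective envelope of $\pi^\vee$ considered in \cite{Pa13}, viewed as a right $G$-module. Let $R$ be the universal deformation ring of $\rb$ with the corresponding fixed determinant. Put $M_K(\cS)=P\otimes_{\cO[[K]]}\cS$ and $M_I(\cS)=P\otimes_{\cO[[I]]}\cS$. We use the following facts.
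\begin{itemize}
\item[(P1)] $\operatorname{End}(P)=R$ and $P/\fm_RP=\pi^\vee$ \cite[\S6]{Pa13}. Moreover $P$ is projective among compact $\cO[[K]]$-modules with the given central character \cite[\S5]{Pa15}.
\item[(P2)] For an irreducible mod $p$ representation $\Sigma$ of $K$, the module $M_K(\Sigma)$ vanishes unless $\Sigma=\Sigma_i:=\Sym^{r_i}\otimes\det^{a_i}$ with $i=1,2$. Each $M_K(\Sigma_i)$ is free of rank one over a quotient of $R$ isomorphic to $\F[[S]]$ \cite[\S6.1]{Pa15}. Also $\pi^{I_1}=\Sigma_1^{I_1}\oplus\Sigma_2^{I_1}$ \cite{Br1}.
\end{itemize}
Call $x\in\fm_R$ \emph{admissible} if it is a uniformiser in both quotients in (P2). Every element of $\fm_R$ is a difference of two admissible ones. Fix an admissible $x$ and put $\Lambda=\cO[[x]]$.

Let $P_i$ be the projective envelope of $\Sigma_i^\vee$ as a $K$-module. Lifting generators of the $M_K(\Sigma_i)$ gives a map $\Lambda\hat\otimes(P_1\oplus P_2)\to P$. It is an isomorphism on cosocles, hence an isomorphism. So $M_K(\cS)$ is free over $\Lambda$ for a lattice $\cS$, and its rank is the total multiplicity of $\Sigma_1,\Sigma_2$ in $\cS/p$.

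Let $\chi_i$ be the character $\mathrm{diag}(t_1,t_2)\mapsto t_1^{a_{i+1}}t_2^{a_i}$ of $H=I/I_1$. It depends only on the parity of $i$, and $\chi_1\neq\chi_2$. By induction from $I$ to $K$, the module $M_I(\chi)$ has rank $2$ for $\chi=\chi_1,\chi_2$ and vanishes for the other characters of $H$. Hence $P$ is free over $\Lambda[[I_1/Z_1]]$ on $H$-eigenvectors $\mathbf f_1,\mathbf f_2$ of character $\chi_1$ and $\mathbf f_3,\mathbf f_4$ of character $\chi_2$. We may take $\mathbf f_3=\mathbf f_1\mathsf w$ and $\mathbf f_4=\mathbf f_2\mathsf w$, where $\mathsf w=\left(\begin{smallmatrix}0&1\\p&0\end{smallmatrix}\right)$.

\subsection{Hecke operators}
Write $\kappa=k-2$, and suppose first that $y$ is a positive integer. Let $\cS_\kappa$ be the module of polynomials over $\cO$ of degree at most $\kappa$. An integral matrix $\mathsf g=\left(\begin{smallmatrix}\mathsf a&\mathsf b\\\mathsf c&\mathsf d\end{smallmatrix}\right)\in G$ acts on it by
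\[
(\mathsf gf)(z)=\langle\det\mathsf g\rangle^{-\kappa/2}(\mathsf a+\mathsf cz)^\kappa f\Bigl(\frac{\mathsf b+\mathsf dz}{\mathsf a+\mathsf cz}\Bigr).
\]
Filter $\Sym^\kappa\F^2$ by powers of the Dickson polynomial. The $j$-th graded piece involves $\Sigma_1$ or $\Sigma_2$ only if $j$ is some $a_i$. It then contains one of them if $y=i+a_i$, and both if $y>i+a_i$ (see \cite[\S2.4]{GK2}). So $M_K(\cS_\kappa)$ has rank $d_y$, where for $h\geq1$ we put
\[
d_h=\#\{i:i+a_i\leq h\}+\#\{i:i+a_i<h\},\qquad e_h=2h-d_h\geq1 .
\]
Consider the vectors $\mathbf f_j\otimes z^{a_i}$, with $j\in\{1,2\}$ for odd $i$ and $j\in\{3,4\}$ for even $i$. We give them the indices $2i-1,2i$ and call $a_i$ their \emph{degree}. The first $4y$ of them form a basis of $M_I(\cS_\kappa)$.

Put $[\mathsf g](\mathbf f\otimes f)=\mathbf f\mathsf g^{-1}\otimes\mathsf gf$. On $M_I(\cS_\kappa)$ we have the operators
\[
U=\sum_{j=0}^{p-1}\left[\left(\begin{smallmatrix}1&j\\0&p\end{smallmatrix}\right)\right],\qquad W=[\mathsf w].
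\]
Let $\pr:M_I\to M_K$ be the projection and $\iota=\sum_{\mathsf g\in I\backslash K}[\mathsf g]$ the trace. The usual Hecke operator is $T=\pr W\iota$. We have $W^2=p^\kappa$, $\pr\iota=p+1$ and
\begin{equation}\label{rank}
U+W=W\iota\pr .
\end{equation}
With the identity $\det(1-AB)=\det(1-BA)$, these give
\begin{equation}\label{factor}
\det(\alpha-U)=(\alpha^2-p^\kappa)^{e_y}\det(\alpha^2-\alpha T+p^{\kappa+1}).
\end{equation}
The link with Galois representations is the following.
\begin{itemize}
\item[(P3)] Let $a_p$ lie in a finite extension $E$ of $\cO[1/p]$, with $a_p^2\neq4p^{k-1}$ and $a_p^2\ne(p+1)^2p^{k-2}$. The cokernel of $T-a_p$ on $M_K(\cS_\kappa)\otimes E$ vanishes unless $\bar V_{k,a_p}\cong\rb$. In that case it is a line, on which $R$ acts through the point given by the twist of $V_{k,a_p}$ by $\langle\chi_{\rm cyc}\rangle^{-\kappa/2}$.
\end{itemize}
Indeed, let $\hat\Theta$ be the completion of Breuil's lattice in $\ind_{K\Q_p^\times}^G(\cS_\kappa\otimes E)/(T-a_p)$, and $\hat\Theta^d$ its dual. By Frobenius reciprocity the cokernel is dual to $\operatorname{Hom}_G(P,\hat\Theta^d)[1/p]$. The dimension of this space is the multiplicity of $\pi$ in the reduction of $\hat\Theta$ \cite[\S4]{Pa13}. By \cite{BB,Be10}, $\hat\Theta[1/p]$ corresponds to the above twist of $V_{k,a_p}$, compatibly with reduction. Finally, Colmez's functor sends $P$ to the universal deformation \cite[\S6]{Pa13}.

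We write $x(V_{k,a_p})$ for the value of $x$ at the point in (P3). The ring $R$ is generated by traces \cite{Ca}, the trace determines the determinant, and the twisting characters in weights $k,k'$ agree modulo $p^{1+v(k-k')}$. Therefore two such lifts $V,V'$ of $\rb$, of weights $k,k'$, satisfy
\begin{equation}\label{depth}
\dep(V,V')=\min\Bigl\{1+v(k-k'),\ \min_{x\text{ admissible}}v\bigl(x(V)-x(V')\bigr)\Bigr\}.
\end{equation}

Expand the translates of the $\mathbf f_j$ in the basis $\mathbf f_1,\dots,\mathbf f_4$. The entry of $U$ in row $\mathbf f_{j'}\otimes z^A$ and column $\mathbf f_j\otimes z^B$ then takes the form
\begin{equation}\label{entry}
U_{A,B}=\int\lambda^\kappa\,[z^A]\,(\beta_0+p\beta_1z)^B(1+p\beta_2z)^{\kappa-B}\,d\mathbf m_{j',j}.
\end{equation}
Here $[z^A]$ extracts a coefficient, $\lambda\in1+p\Z_p$, $\beta_0,\beta_1,\beta_2\in\Z_p$, $\beta_1-\beta_0\beta_2\in\Z_p^\times$, and $\mathbf m_{j',j}$ is a $\Lambda$-valued measure independent of $y$. Formula \eqref{entry} defines an infinite matrix $U(y)$. Its entries are power series in $y$ over $\Lambda$ converging for $v(y)>-\frac34$. We also use the conjugate $\tilde U_{A,B}=p^{(B-A)/2}U_{A,B}$.

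Let $c_n$ be the sum of the principal $n\times n$ minors of a large upper left square block of $U$. The block is chosen to contain all the finitely many classical spaces and indices under consideration. No estimate below depends on its size.

\subsection{Two further results}
Let $\frac1{p-1}<w\leq1$ and $v(p\kappa)\geq w$. By \cite[Proposition 3.14]{LWX}, the matrix $\mathcal P$ of the operator $f\mapsto(1+p\beta_2z)^\kappa f\bigl(\frac{\beta_0+p\beta_1z}{1+p\beta_2z}\bigr)$ in the Mahler basis $\binom zB$ satisfies
\begin{equation}\label{halo}
v(\mathcal P_{A,B})\geq w\,(A-\lfloor B/p\rfloor).
\end{equation}

We also use the Mittag-Leffler decomposition \cite[\S2.2]{FvdP}. Remove finitely many disjoint open discs $v(y-h)>\varrho_h\geq0$ from the closed unit disc. An analytic function $f$ bounded by $1$ on the complement can be written uniquely as
\begin{equation}\label{ML}
f=f^{\rm reg}+\sum_h\sum_{e\geq1}b_{h,e}(y-h)^{-e},\qquad v(b_{h,e})\geq e\varrho_h ,
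\end{equation}
with $f^{\rm reg}$ analytic on the unit disc. The Gauss norm of $f^{\rm reg}$ is at most that of $f$.

\subsection{Notation and conventions}
Give $\Lambda$ its $p$-adic valuation and embed it in a complete algebraically closed valued field $\Omega$. A \emph{disc} $\xi$ is a closed disc inside the unit disc $\xi_\circ$ of $\Omega$, and $v_\xi$ is its Gauss valuation. We put
\[
u_h(\xi)=1+v_\xi(y-h),\qquad \xi(h,u)=\{y:1+v(y-h)\geq u\}\quad(u\geq1).
\]
Let $\cN_\xi$ be the lower convex hull of the points $(n,v_\xi(g_n))$, and put $\delta_n(\xi)=v_\xi(g_n)-\cN_\xi(n)\geq0$. Any bounded part of $\cN_y$ agrees with $\cN_\xi$ for all small discs $\xi$ around $y$. So statements about discs apply to points as well.

\section{Binomial identities and the polygon}\label{polygon}

Let $\deg g_n$ be the number of zeros of $g_n$, counted with multiplicity. Let $\lambda_n$ be the sum of $A-\lfloor A/p\rfloor$ over the degrees $A$ of the first $n$ basis vectors.

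\begin{lemma}\label{divisor}
\begin{enumerate}
\item On $v(y)>-1$, up to a function of constant valuation $0$,
\[
\sigma_j=\prod_{h:\ d_h<j\leq2h}p(y-h)\prod_{h:\ 2h<j\leq4h-d_h}\bigl(p(y-h)\bigr)^{-1}.
\]
Thus $g_n$ vanishes at $h$ to order $\max\{0,e_h-|n-2h|\}$.
\item For $1\leq L\leq e_h$ there is $\Delta_{h,L}\in\frac{\ell_h}2+\Z$ such that, when $u=u_h(y)$ is large,
\[
v(\sigma_{2h+1-L})=\tfrac{\ell_h}2+u-\Delta_{h,L},\qquad v(\sigma_{2h+L})=\tfrac{\ell_h}2-u+\Delta_{h,L}.
\]
We have $\Delta_{h,L}\geq L$. Also $\Delta_{h,L}\geq|\frac{\ell_h}2-A|$, where $A$ is the degree of either of the indices $2h+1-L$, $2h+L$.
\item The number $\epsilon_n=\deg g_n-\lambda_n$ vanishes for odd $n$, and
$\epsilon_{2i}=1+\lfloor a_i/p\rfloor-\lfloor a_{i+1}/p\rfloor\in\{0,1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The zeros are visible in \eqref{sigma}. A pole of $\sigma_{2i'-1}$ or $\sigma_{2i'}$ with $v(y)>-1$ is an integer $h<i'$. Extend $a_i$ to all $i\in\Z$ by $a_{i+2}=a_i+p-1$. Put $i=2h+1-i'$, $l=h-i\geq0$, $a=a_i$ and $r=r_i$. Then $a_{i'}=\ell_h-a=a+r+(p-1)l$ and $r_{i'}=p-1-r$.

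At $y=h$ the denominators in $\sigma_{2i'-1}$ run from $1-pl-r$ to $a-l$. Those in $\sigma_{2i'}$ run from $-1-pl-r$ to $a-l-1$. So there is a pole exactly when $l\leq a$, respectively $l<a$. These are the conditions for $\sigma_{2i}$, respectively $\sigma_{2i-1}$, to vanish at $h$. This proves (1).

Under these conditions the numbers
\[
K^+=\frac{(pl+r+a)!}{l!\,(a-l)!\,(pl+r-1)!},\qquad K^-=\frac{(pl+r+a+1)!}{l!\,(a-l-1)!\,(pl+r+1)!}
\]
are integers. As $y\to h$ we have, up to signs,
\[
\sigma_{2i}\sim\frac{p^{a+1}(y-h)}{K^+},\quad
\sigma_{2i'-1}\sim\frac{p^{a_{i'}-1}K^+}{y-h},\quad
\sigma_{2i-1}\sim\frac{p^a(y-h)}{K^-},\quad
\sigma_{2i'}\sim\frac{p^{a_{i'}}K^-}{y-h}.
\]
Hence $\Delta_{h,2l+1}=\frac{\ell_h}2-a+v(K^+)$ and $\Delta_{h,2l+2}=\frac{\ell_h}2-a+1+v(K^-)$. Since $\frac{\ell_h}2-a=\frac12(r+(p-1)l)\geq2l+1$, we get (2).

Finally, $\sigma_{2i-1}$ has $\lfloor(a_{i+1}+1)/p\rfloor=1+\lfloor a_{i-1}/p\rfloor$ integral poles, and $\sigma_{2i}$ has $\lfloor a_{i+1}/p\rfloor$. Now (3) follows by induction on $n$.
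\end{proof}

Put $q_j=\sigma_{j+1}/\sigma_j$. With $m=y-i$, $a=a_i$ and $r=r_i$ we have
\begin{equation}\label{q}
q_{2i-1}=\frac{p(m-a)(pm+r+a+1)}{(pm+r)(pm+r+1)},\qquad
q_{2i}=\frac{\prod_{j=1}^rp(m-a-j)(pm+a+j)}{(pm)^2\prod_{0<|j|<r}(pm+j)}.
\end{equation}
So the only pole of any $q_j$ in $\xi_\circ$ is the double pole of $q_{2i}$ at $i$. For $0\leq L\leq e_h$ put $S_h(L,u)=\sum_{j=1}^L(u-\Delta_{h,j})$.

Fix $\xi=\xi(h,u)$. Put $\theta=\frac12v_\xi(\sigma_{2h}\sigma_{2h+1})$ and
\[
A^+_L=u+v_\xi(\sigma_{2h+L})-\theta\quad(L\geq 1),\qquad A_L^-=u+\theta-v_\xi(\sigma_{2h+1-L})\quad(1\leq L\leq2h).
\]
Call $L$ \emph{quiet} if the $q_j$ with $|j-2h|<L$ have no zero or pole in $\xi$, apart from the pole of $q_{2h}$.

\begin{lemma}\label{quiet}
\begin{enumerate}
\item We have $A_L^\pm\leq\Delta_{h,L}$ for $L\leq e_h$. If $L$ is quiet, then $L\leq e_h$ and equality holds.
\item If $L$ is not quiet, then either $A_L^\pm>u$, or $L=1$ and $A_1^\pm=\Delta_{h,1}=u$.
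\item The supporting line of $\cN_\xi$ of slope $\theta$ contains $(n,v_\xi(g_n))$ if and only if $|n-2h|$ maximises $S_h(\cdot,u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{q},
\[
2A_1^\pm=\sum_{j=1}^{r_h}\bigl(\min\{u,1+v(a_h+j)\}+\min\{u,v(a_h+j)\}\bigr)\geq2 .
\]
If $q_{2h}$ has a zero in $\xi$, then some $v(a_h+j)\geq u-1$, and the sum is at least $2u-1+(r_h-1)\geq2u$. In case of equality no term changes when $u$ increases, so $\Delta_{h,1}=u$. This settles $L=1$.

Let $L\geq2$. Let $N^\pm(u')$ be the number of zeros minus the number of poles, in $\xi(h,u')$, of the functions $q_{2h\pm j}$ with $0<j<L$. Then
\[
A_L^\pm=A_1^\pm+N^\pm(1)+\int_1^uN^\pm(u')\,du'.
\]
We claim that $N^\pm(u')\geq1$ whenever one of these functions has a zero or pole in $\xi(h,u')$. This is clear if there is no pole. The integers in the disc form a class modulo some $p^f$. If there are $e\geq1$ double poles, then our range contains at least $ep^f$ odd and $ep^f$ even indices. The factors $m-a$ and $m-a-j$ in \eqref{q} then vanish at $3ep^f$ or more consecutive integers. So $N^\pm(u')\geq3e-2e\geq1$, as claimed.

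In particular $N^\pm(1)\geq1$, and $A_L^\pm$ is non-decreasing in $u$. For $L\leq e_h$ its limit is $\Delta_{h,L}$. For $L>e_h$ the function $q_{2h\pm e_h}$ lies in our range and vanishes at $h$. This proves (1).

For (2), if $q_{2h}$ has a zero in $\xi$, then $A_L^\pm\geq u+1$. Otherwise, a side having a zero or pole in $\xi$ has $A_L\geq1+u$ by the claim. If the other side has none, then $L\leq e_h$ and its value is $\Delta_{h,L}$, which is at least $1+u$ by (1).

Finally, the point of abscissa $2h\pm L$ lies at height $\sum_{j\leq L}(A_j^\pm-u)$ above the line of slope $\theta$ through the point of abscissa $2h$. By (1) and (2), this height equals $-S_h(L,u)$ on an initial range of $L$. Beyond that range both quantities increase strictly. This proves (3).
\end{proof}

Let $h$ be a zero of $g_n$ and put $L_0=|n-2h|$. Define
\[
B_{n,h}(u)=\max_{L_0\leq L\leq e_h}\ \sum_{L_0<j\leq L}(u-\Delta_{h,j}),\qquad
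\Delta^*_{n,h}=\min_{L_0<L\leq e_h}\frac1{L-L_0}\sum_{L_0<j\leq L}\Delta_{h,j}.
\]
Then $B_{n,h}(u)>0$ if and only if $u>\Delta^*_{n,h}$. Also $\Delta^*_{n,h}\geq|n-2h|+1$.

\begin{lemma}\label{edges}
Let $\xi$ be any disc.
\begin{enumerate}
\item Every edge of $\cN_\xi$ of length at least $2$ has the form $[2h-L,2h+L]$, where $L$ is the largest maximiser of $S_h(\cdot,u_h(\xi))$. At an integer $y$ its slope lies in $\frac k2+\Z$. For $y\geq 1$, the interval $[d_y,4y-d_y]$ is an edge of $\cN_y$ of slope $\frac{k-2}2$.
\item We have $\delta_n(\xi)=\max_hB_{n,h}(u_h(\xi))$, where $h$ runs over the zeros of $g_n$ and the empty maximum is $0$.
\item If $u_h(\xi)<\Delta^*_{n,h}$ for all zeros $h$ of $g_n$, then $n$ is a vertex. If $n$ is a vertex and $u=u_h(\xi)\geq\Delta^*_{n,h}$, then equality holds, $n=2h$, and the maximisers of $S_h(\cdot,u)$ are $0$ and $1$.
\end{enumerate}
\end{lemma}

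\begin{proof}
Since $v_\xi(q_j)>0$ for odd $j$, the edge has an even interior abscissa. Choose one, $2h$, with $u=u_h(\xi)$ maximal. Put $\xi'=\xi(h,u)\supset\xi$. For interior $j$ the poles of $q_j$ contribute equally at $\xi$ and $\xi'$, so $v_{\xi'}(q_j)\leq v_\xi(q_j)$. Hence no interior $j$ is a vertex of $\cN_{\xi'}$. By Lemma \ref{quiet}(3), the edge is contained in $[2h-L,2h+L]$, with $L$ the largest maximiser.

If $L$ is quiet, then $v_\xi(q_j)=v_{\xi'}(q_j)$ for $|j-2h|<L$. If it is not, then $L=1$ and $0=v_{\xi'}(q_{2h})\leq v_\xi(q_{2h})\leq0$, so the same holds. Thus the edge is all of $[2h-L,2h+L]$, and its slope is $v_\xi(\sigma_{2h})+\Delta_{h,1}-u$. The last assertion of (1) is Lemma \ref{quiet}(3) for $h=y$ and large $u$.

This argument also gives $\delta_n(\xi)=B_{n,h}(u)$ and $u\geq\Delta^*_{n,h}$ for $n$ interior to the edge. Conversely, suppose that $B_{n,h}(u_h(\xi))>0$ for some $h$. The least $L$ attaining it has $\Delta_{h,L}<u_h(\xi)$, so it is quiet. The point of abscissa $n$ then lies at height $B_{n,h}(u_h(\xi))$ above the chord joining the points of abscissae $2h\pm L$. This proves (2) and the first part of (3).

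If $n$ is a vertex and $u\geq\Delta^*_{n,h}$, then equality holds by (2). An $L$ attaining $\Delta^*_{n,h}$ has $\Delta_{h,L}\leq u$. It is not quiet, since otherwise the point of abscissa $n$ would lie on the chord. Lemma \ref{quiet}(2) gives the rest of (3).
\end{proof}

Let $h$ be a zero of $g_n$. Let $\varepsilon$ be the constant multiple of $\sigma_n/(y-h)$ (if $n\leq2h$) or of $\sigma_n\cdot(y-h)$ (if $n>2h$) with $\varepsilon(h)=p^{\ell_h/2}$. Call $\xi$ \emph{good} if $\cN_\xi$ has a supporting line of slope $v_\xi(\varepsilon)$ at the abscissa $n$.

\begin{lemma}\label{nopoles}
Let $\xi_0=\xi(h,u_0)$. Assume that some maximiser of $S_h(\cdot,u_0)$ exceeds $|n-2h|$. Then $\xi_0$ is good. Let $f\neq0$ be meromorphic on $\xi_\circ$, and assume that all poles of $f/g_n$ lie in $\Z\smallsetminus\{h\}$. If
\[
v_\xi(f)-\cN_\xi(n)\geq v_{\xi_0}(f)-\cN_{\xi_0}(n)\quad\text{for all good }\xi,
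\]
then $f/g_n$ has at least as many zeros as poles in each residue class of $\xi_0$.
\end{lemma}

\begin{proof}
The largest maximiser is non-decreasing in $u$. By Lemma \ref{quiet}, for every $u\geq u_0$ the abscissa $n$ is interior to the edge of slope $\theta$ at $\xi(h,u)$, and $\varepsilon$ has valuation $\theta$ there. So all these discs are good. Also $|n-2h|+1\leq u_0$, because a maximiser $L\geq 1$ satisfies $L\leq\Delta_{h,L}\leq u_0$.

Suppose that some residue class contains more poles than zeros. Passing repeatedly to such a class, we find a pole $h'$ such that $\xi(h',u)$ contains more poles than zeros for every $u>u_0$. Put
\[
u'=1+v(h-h')\geq u_0,\qquad u_1=u'+\tbinom{u'}2+1,\qquad\xi'=\xi(h,u'),\qquad\xi_1=\xi(h',u_1).
\]
Then $\xi_1\subset\xi'$, and $\delta_n(\xi')=B_{n,h}(u')\leq\binom{u'}2$.

Let $h''$ be an integer with $u_{h''}(\xi_1)\neq u_{h''}(\xi')$. Then $v(h''-h)=u'-1$. For $|j-n|\leq1$ we get
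\[
|2h''-j|\geq2p^{u'-1}-u'\geq u_1-1>0 .
\]
So $h''$ is not a pole of $q_n$, and it contributes nothing to $\delta_j(\xi_1)$ in Lemma \ref{edges}(2). Thus, on passing from $\xi'$ to $\xi_1$, the numbers $\delta_{n-1}$, $\delta_n$, $\delta_{n+1}$ and $v(\varepsilon/\sigma_n)$ do not change, and $v(q_n)$ does not decrease. Hence $\xi_1$ is good. But
\[
v_{\xi_1}(f/g_n)+\delta_n(\xi_1)\leq v_{\xi_0}(f/g_n)-(u_1-u_0)+\tbinom{u'}2<v_{\xi_0}(f/g_n)+\delta_n(\xi_0),
\]
which contradicts the hypothesis.
\end{proof}

\section{Estimates for the minors of $U$}\label{minors}

Call a set of $n$ indices \emph{minimal} if the sum of its degrees is as small as possible. There is one minimal set for even $n$, and there are two for odd $n$.

\begin{lemma}\label{classical}
Let $h\geq1$ be an integer.
\begin{enumerate}
\item There is an integral matrix $E_h$ such that $\tilde U(h)-p^{\ell_h/2}E_h$ has rank at most $d_h$.
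\item In weight $y=h$, each of $\pm p^{\ell_h/2}$ has at least $e_h$ independent eigenvectors for $U$ on $M_I(\cS_{\ell_h})\otimes\Omega$.
\item A principal $n\times n$ minor of $U$ on a minimal set is divisible by $g_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{rank}, $U+W$ has rank at most $d_h$ on the first $4h$ indices. In the basis defining $\tilde U$, the operator $p^{-\ell_h/2}W$ is a permutation matrix exchanging the first $2h$ indices with the next $2h$. By \eqref{entry}, $v(\tilde U_{A,B}(h))\geq\frac{A+B}2$. This exceeds $\frac{\ell_h}2$ outside the first $4h$ rows and columns, which gives (1).

For (2), intersect the kernel of $U+W$ with the two eigenspaces of $W$, each of dimension $2h$.

On a minimal set of size $n\leq4h$, the submatrix of $W$ has rank at most $2\max\{0,n-2h\}$. So the submatrix of $U(h)$ has corank at least $e_h-|n-2h|$. This gives (3).
\end{proof}

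\begin{lemma}\label{gauss}
Let $f$ be an $n\times n$ minor of $\tilde U$.
\begin{enumerate}
\item If $f$ is principal on a minimal set, then $f/g_n\in\Lambda+p\Lambda\langle y\rangle$.
\item If $f$ is principal on a non-minimal set, then $v_{\xi_\circ}(f/g_n)\geq1$.
\item In all cases $v_{\xi_\circ}(f/g_n)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(w,w')$ be $(1,\frac12)$ or $(\frac13,\frac14)$, and work on $v(y)\geq w-1$. Put
\[
Q_{A,B}=p^{w'(B-A)}\frac{A!}{B!}\,U_{A,B}.
\]
Then $Q$ and $\tilde U$ have the same principal minors.

Let $b_B$ be the sum of the terms of $\binom zB$ whose degree is congruent to $B$ modulo $p-1$. It is a projection of $\binom zB$ under the action of the Teichm\"uller units on $z$. So the $b_B$ are related to the Mahler basis by an integral unitriangular matrix, and \eqref{halo} holds in this basis too. The coefficient of $z^A/A!$ in $\binom zB$ is $[S^B]\log(1+S)^A$, which has valuation at least $-\frac{B-A}{p-1}$. It follows that $Q=\mathcal BQ'\mathcal B^{-1}$, where $\mathcal B$ is integral and upper unitriangular, and
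\[
v(Q'_{A,B})\geq(w-w')A+\bigl(w'B-w\lfloor B/p\rfloor\bigr).
\]
For $w=1$ we also have $\mathcal B\equiv1\bmod p$, since $\frac{p-1}2-1\geq1$. Both summands above are non-decreasing along the sequence $a_i$, because $2\leq r_i<p$. By the Cauchy--Binet formula, every $n\times n$ minor of $Q$ has valuation at least $w\lambda_n$.

For (1) take $w=\frac13$. By Lemmas \ref{classical}(3) and \ref{divisor}(3), $f/g_n$ is analytic of valuation at least $-\frac13$ on $v(y)\geq-\frac23$. So its coefficient of $y^j$ has valuation at least $\frac{2j-1}3$. These coefficients lie in $\Lambda[1/p]$, where valuations are integers. This proves (1).

Now take $w=1$. A non-minimal set of rows improves the bound $\lambda_n$ by at least $1$. A non-minimal set of columns improves it by a further $\epsilon_n$. Indeed, for $n=2i$, either the minor of $\mathcal B^{-1}$ is not principal and is divisible by $p$, or the columns of $Q'$ gain at least $\frac{r_i}2+\lfloor a_i/p\rfloor-\lfloor a_{i+1}/p\rfloor\geq\epsilon_n$. This proves (2). Together with (1), it shows that all $n\times n$ minors of $Q$ have valuation at least $\deg g_n$.

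To pass to $\tilde U$, observe that
\[
p^{-A}\tbinom\kappa B[z^A](\beta_0+p\beta_1z)^B(1+p\beta_2z)^{\kappa-B}=[S^Bz^A](1+\beta_0S+\beta_2z+\beta_1Sz)^\kappa .
\]
Let $Q^*$ be defined like $Q$, after exchanging $\beta_0$ with $\beta_2$ and $j$ with $j'$ in \eqref{entry}. Then
\[
\tilde U_{A,B}=\frac{\kappa(\kappa-1)\cdots(\kappa-A+1)}{\kappa(\kappa-1)\cdots(\kappa-B+1)}\,Q^*_{B,A}.
\]
Each factor $\kappa-j$ has $v_{\xi_\circ}=0$, and the Cauchy--Binet estimates apply equally to $Q^*$. They give (3), except for the principal minor on the minimal set when $n$ is even. That case is covered by (1).
\end{proof}

\begin{prop}\label{bound}
Every $n\times n$ minor $f$ of $\tilde U$ satisfies $v_\xi(f)\geq\cN_\xi(n)$ for every disc $\xi$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Put $\Psi(\xi)=v_\xi(f/g_n)+\delta_n(\xi)$, and suppose that $\Psi$ takes a negative value.

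Enlarging a disc until it first meets a zero of $g_n$ does not increase $\Psi$. For each zero $h$, the function $u\mapsto\Psi(\xi(h,u))$ is continuous and piecewise affine. It is eventually non-decreasing, because $B_{n,h}$ eventually has slope $\operatorname{ord}_hg_n$. So $\Psi$ attains its minimum. Let $\xi_0$ be a maximal disc at which it does so. By Lemma \ref{gauss}(3), $\xi_0\neq\xi_\circ$.

When we enlarge $\xi_0$ slightly, $\Psi$ increases and $\delta_n$ does not. Hence
\begin{equation}\label{more}
f/g_n\text{ has more poles than zeros in }\xi_0 .
\end{equation}
The same is true in some residue class of $\xi_0$. On entering that class $v(f/g_n)$ decreases, so $\delta_n$ must increase. By Lemma \ref{edges}, $n$ is then interior to an edge $[2h-L,2h+L]$ with $h$ in that class. By continuity, $\xi_0=\xi(h,u_0)$ satisfies the first hypothesis of Lemma \ref{nopoles}.

Let $f'$ be the minor of $\tilde U-\varepsilon E_h$ with the same rows and columns as $f$. By Lemma \ref{classical}(1), it vanishes at $h$ to order at least $n-d_h$. So $f'/g_n$ is regular at $h$. The difference $f-f'$ is an integral combination of products of $\varepsilon^j$, for $j\geq1$, with minors of $\tilde U$ of size $n-j$. By induction, $v_\xi(f-f')\geq\cN_\xi(n)$ at every good disc.

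Since $\Psi(\xi_0)$ is negative and minimal, Lemma \ref{nopoles} applies to $f'$. Moreover $v_{\xi_0}(f'/f-1)>0$, so $f'/f$ has as many zeros as poles in $\xi_0$. This contradicts \eqref{more}.
\end{proof}

\section{Determination of the dominant coefficients}\label{dominant}

Let $D_n$ be the sum of the principal $n\times n$ minors on minimal sets. By Lemma \ref{gauss} there is $\gamma_n\in\Lambda$ with $D_n/g_n\equiv\gamma_n\bmod p\Lambda\langle y\rangle$, and
\begin{equation}\label{gamma}
v_{\xi_\circ}(c_n/g_n-\gamma_n)\geq1 .
\end{equation}
Let $U_i$ be the operator $\mathbf f\mapsto\sum_j\mathbf f\left(\begin{smallmatrix}1&j\\0&p\end{smallmatrix}\right)^{-1}$ on the rank two $\Lambda$-module $M_I(\chi_i)$. Put $\tau_i=\tr U_i$ and $\eta_i=p^{-1}\det U_i$.

\begin{lemma}\label{constants}
\begin{enumerate}
\item Modulo $p$ we have $\gamma_{2i}\equiv\eta_1\cdots\eta_i$ and $\gamma_{2i-1}\equiv\eta_1\cdots\eta_{i-1}\tau_i$.
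\item Each $\eta_i$ is a unit of $\Lambda$, and each $\tau_i$ is a uniformiser of $\Lambda/p$.
\item For each $i$, the residue of $\eta_i(0)$ takes at least two values as the admissible element $x$ varies.
\end{enumerate}
\end{lemma}

\begin{proof}
Let primes denote the objects attached to $\rb\otimes\omega^{-1}$, obtained by twisting $P$. Their degrees are the non-negative integers among the $a_i-1$, and the operators $U_i$ are unchanged. We compare the values $\kappa=0$ and $\kappa'=-2$, which lie in the unit disc.

At $\kappa=0$ the vectors of degree $0$, if there are any, span a stable subspace on which $U$ acts by $U_1$. By the chain rule in \eqref{entry}, $d/dz$ identifies the action of $U$ on the quotient with $pU'$ at $\kappa'=-2$. So at these points $D_n=p^nD_n'$ if $a_1>0$. If $a_1=0$, then $D_1=\tau_1$ and $D_n=p\eta_1\cdot p^{n-2}D'_{n-2}$ for $n\geq2$.

At both points, the variable $y-i$ in \eqref{sigma} takes the value $-\ell_i/(p-1)$. For $a_i\geq1$ it follows that $\sigma_{2i-1}$ and $\sigma_{2i}$ are finite, non-zero, and equal to $p$ times their primed counterparts. For $a_1=0$ we get $\sigma_1=1$ and $\sigma_2=p$. Thus $D_n/g_n$ equals $D_n'/g_n'$ if $a_1>0$, and $\eta_1D'_{n-2}/g'_{n-2}$ if $a_1=0$. Taking $n=2$ for a suitable twist shows that $\eta_i\in\Lambda$. Induction on the largest degree involved now gives (1).

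By \eqref{rank}, in which the identity coset accounts for $W$, the operator $U_i$ is the composite of $\mathsf w$ with the finite Hecke operator of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Since $\chi_1\neq\chi_2$, the latter operator has square $p$. Hence $\eta_1\eta_2=1$, and the $\eta_i$ are units.

For $\tau_i$ we may twist so that $i=1$ and $a_1=0$. Take $y=1$, so that $\kappa=r_1$ and $d_1=1$. By \eqref{factor}, $T=\tr U\equiv\tau_1\bmod p$. In this weight $\bar V_{k,a_p}\cong\rb$ for all $a_p$, by Fontaine--Laffaille theory. Take $0<v(a_p)<1$. By (P3), $(\Lambda\otimes E)/(T-a_p)$ is a line. So $T$ is a uniformiser modulo $p$. This proves (2).

By (P1) and (P2), $M_I(\chi_i)$ is cyclic over $R$. So $U_i$ acts through some $\mathbf u\in\fm_R$. Choose $c\in\cO^\times$ such that $\hat x=x+c\mathbf u$ is admissible, and let $\hat\tau_i,\hat\eta_i$ be its invariants. Let $v(\alpha)=\frac12$. By (2), the cokernel of $U_i-\alpha$ in characteristic zero is a line. At the corresponding point of $R$,
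\[
\tau_i(x)=\alpha+\eta_i(x)p/\alpha,\qquad\hat\tau_i(\hat x)=\alpha+\hat\eta_i(\hat x)p/\alpha,\qquad\hat x-x=c\alpha .
\]
Suppose that $\eta_i(0)\equiv\hat\eta_i(0)\bmod p$, and take $\alpha^2=-p\eta_i(0)$. The first two equations give $v(x)>\frac12$ and $v(\hat x)>\frac12$. This contradicts the third.
\end{proof}

\begin{lemma}\label{vertex}
If $y\in\Z$ and $n$ is a vertex of $\cN_y$, then $c_n(y)/g_n(y)\in\gamma_n+p\Lambda$.
\end{lemma}

\begin{proof}
By Proposition \ref{bound} and Lemma \ref{edges}(2), $c_n/g_n-\gamma_n$ is bounded by $1$ outside the open discs $u_h>\Delta^*_{n,h}$. Apply \eqref{ML} to the maximal ones among these discs. The regular part is divisible by $p$, by \eqref{gamma}. The part attached to $h$ has positive valuation at $y$, unless possibly $u_h(y)=\Delta^*_{n,h}$.

In that case Lemma \ref{edges}(3) gives $n=2h$. At $\xi_0=\xi(h,\Delta^*_{n,h})$, the supporting line of slope $\theta$ meets exactly the points of abscissae $n-1,n,n+1$. Put
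\[
f=\sum_{j\text{ even}}c_j\varepsilon^{n-j}=\tfrac12\varepsilon^n\bigl(\det(1-U/\varepsilon)+\det(1+U/\varepsilon)\bigr).
\]
By Lemma \ref{classical}(2), $f/g_n$ is regular at $h$. By Proposition \ref{bound}, $v_\xi(f)\geq\cN_\xi(n)$ at good discs, and $f/g_n$ has the same reduction at $\xi_0$ as $c_n/g_n$. This reduction is zero or, by Lemma \ref{nopoles}, has no finite pole. So the part attached to $h$ has positive valuation in this case too.
\end{proof}

Put
\begin{equation}\label{F}
F_n(x,y,\alpha)=\sum_j(-\alpha)^{n-j}\,c_j/g_n .
\end{equation}

\begin{prop}\label{criterion}
Let $y\geq1$ be an integer, and let $0<s<\frac{k-2}2$ be non-exceptional. Then $\bar V_{k,a_p}\cong\rb$ if and only if $s$ belongs to an odd vertex $n$ of $\cN_y$. In that case $F_n(x,y,\alpha)$ is $x-x(V_{k,a_p})$ times a unit of $\cO_E[[x]]$.
\end{prop}

\begin{proof}
We have $v(\alpha)=s$. The matrix $U(y)$ is block triangular, with the classical block first, and its remaining rows are divisible by $p^{\kappa+1}$. By \eqref{factor} and (P3), the series \eqref{F} has a zero in the open unit disc if and only if $\bar V_{k,a_p}\cong\rb$. The zero is then $x(V_{k,a_p})$.

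The minimum of $v(g_j(y))-js$ is attained at one vertex or at two consecutive vertices. Let $n$ be one of them, even if possible. By Proposition \ref{bound} and Lemma \ref{vertex}, $F_n$ is integral. Its reduction is that of $\gamma_n$, plus a multiple of that of $\gamma_{n\pm1}$ if there are two vertices. By Lemma \ref{constants}, $F_n$ is a unit for even $n$ and has Weierstrass degree one for odd $n$.
\end{proof}

\section{Main results}\label{results}

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose that $s$ does not belong to an odd vertex. For all large $k'$ close to $k$ the same holds, and $s$ remains non-exceptional. By Proposition \ref{criterion}, $m(k,a_p)$ does not exist. The same proposition shows that this cannot happen if $s<\frac{k-2}2$.

From now on let $s$ belong to $n=2i-1$. Let $\xi_\mu$ be the disc $v(y'-y)\geq\mu$, and let $\mathcal D$ be the open disc $v(y'-y)>\mu^*$.

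\smallskip\noindent\emph{Step 1: $s$ belongs to $n$ throughout $\mathcal D$.}
Consider $\xi_\mu$ and the discs inside $v(y'-y)>\mu$. On these, $u_h$ is constant for every zero $h$ of $g_n$. So $n$ remains a vertex, by Lemma \ref{edges}(3). The only further zero of $g_{n+1}$ is $h^+=i+a_i$, and it is simple. By Lemma \ref{edges}(2), the slope to the right of $n$ is
\begin{equation}\label{right}
v_\xi(\sigma_{n+1})-\delta_{n+1}(\xi)=\min\{C_1+u_{h^+}(\xi),\ C_2\}
\end{equation}
for constants $C_1,C_2$, where $C_2$ comes from the term $B_{n+1,h^+}$. At $y$ this slope exceeds $s$, so $C_2>s$.

If $s<s^+$, then \eqref{right} exceeds $s$ on all our discs. If $s\geq s^+$, comparing $y$ with $\xi_\mu$ gives $v(y-h^+)>\mu+s-s^+$. Then \eqref{right} exceeds $s$ whenever $v(y'-y)>\mu+s-s^+$. The left slope is treated in the same way, using the integer $h^-$ with $4h^--d_{h^-}=n$ if it exists.

\smallskip\noindent\emph{Step 2: parts (1) and (3).}
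Let $t>\mu^*$ and $y'\in y+p^t\Z_{>0}$. The function $g_n$ has at least $a_i\geq2(i-1)$ consecutive zeros, and none is congruent to $y$ modulo $p^t$. So $p^t>a_i$ and $y'\geq i$. Thus $n<2y'$, and $s<\frac{k'-2}2$ by Lemma \ref{edges}(1). Proposition \ref{criterion} gives $\bar V_{k',a_p}\cong\rb$. This proves that $m(k,a_p)$ exists, and it proves (1).

By Step 1 and Proposition \ref{bound}, every term of \eqref{F} is analytic and bounded by $1$ on $\mathcal D$. So its values at $y$ and $y'$ differ by an element of valuation at least $t-\mu^*$. If $s<\frac{k-2}2$, then also $v(\alpha'/\alpha-1)\geq k-1-2s$. Hence $F_n(x,y,\alpha)-F_n(x,y',\alpha')$ has valuation at least $\min\{t-\mu^*,k-1-2s\}$. The same bound holds for the difference of the two roots. Now (3) follows from \eqref{depth}.

\smallskip\noindent\emph{Step 3: part (2).}
Here $s^\pm$ are integers. It suffices to find a large integer $y'$ with $v(y'-y)\geq\lfloor\mu^*\rfloor$ such that, in $\cN_{y'}$, one of the following holds:
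\begin{itemize}
\item $n+1$ is a vertex with left slope $\lfloor s\rfloor$;
\item $n-1$ is a vertex with right slope $\lceil s\rceil$.
\end{itemize}
Indeed, long edges have even length. So between an even vertex and an odd one there is an edge of length one, and its slope is an integer. Therefore $s$ cannot belong to an odd vertex, and $\bar V_{k',a_p}\not\cong\rb$.

We use the following remark. Let $j$ be a vertex at $\xi_\mu$ which is interior to an edge with centre $2h$ at $y'\in\xi_\mu$. Then $u_h(y')>u_h(\xi_\mu)$. Otherwise Lemma \ref{edges} gives $j=2h$ and an edge of length $2$, whereas $v(q_j(y'))\geq v_{\xi_\mu}(q_j)>0$.

Suppose first that $\mu^*\geq\mu+1$, say $s\geq s^++1$. Take $v(y'-y)=\lfloor\mu^*\rfloor$. By Step 1, $v(y'-h^+)=\lfloor\mu^*\rfloor$ and \eqref{right} equals $\lfloor s\rfloor$. By the remark, an edge having $n+1$ in its interior would have centre $2h^+$. It would then have slope $C_2>s$, which is impossible. So $n+1$ is a vertex. The case $s\leq s^--1$ is symmetric.

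Suppose next that $s^-<s<s^+$. Then $g_n$ has a zero, since otherwise $n=1$, $a_1=0$ and $s^+=1$. Choose a zero $h$ with $v(y-h)=\mu$, so that $\xi_\mu=\xi(h,\mu+1)$. Assume that $n<2h$. The case $n>2h$ is symmetric and uses $n+1$.

Choose $y'$ with $v(y'-h)=\mu+\lceil s\rceil-s^-$. The zeros of $g_n$ miss a class modulo $p^{\mu+1}$. So the zeros of $g_{n-1}g_n$ are at most $p^{\mu+1}$ consecutive integers. Among them, only $h$ has $u_h(y')\neq u_h(\xi_\mu)$. In particular $v(\sigma_n(y'))=\lceil s\rceil$.

At $\xi_\mu$ we have $\theta\geq s^+$. So Lemma \ref{quiet}(1) gives
\[
\Delta_{h,L}\geq\mu+1+s^+-v_{\xi_\mu}(\sigma_{2h+1-L}).
\]
The mean of $v_{\xi_\mu}(\sigma_j)$ over an interval ending at $n$ is at most $s^-$. Over an interval ending at the vertex $n-1$ it is less than $s^-$. Since $u_h(y')\leq\mu+1+s^+-s^-$, we get $u_h(y')\leq\Delta^*_{n,h}$, and $u_h(y')<\Delta^*_{n-1,h}$ if $g_{n-1}(h)=0$. Hence $\delta_n(y')=0$, and by the remark $n-1$ is a vertex. Its right slope is $\lceil s\rceil$.
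\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $a=a_i$, $n=2i-1$ and $y=i+m$. Then $X=\alpha/\sigma_n$ and $Y=\sigma_{n+1}/\alpha$. By Lemma \ref{divisor}, the zeros of $g_{n-1}g_ng_{n+1}$ are the integers $h=i+l$ with $l$ as in \eqref{NR}. For such $h$ put
\[
\varrho_h=\tfrac12|\ell_h-2a|-1=\tfrac12|r+(p-1)l|-1 .
\]
Lemma \ref{divisor}(2) gives $\Delta^*_{j,h}\geq\varrho_h+1$ whenever $|j-n|\leq1$ and $g_j(h)=0$. So $\delta_{n-1}=\delta_n=\delta_{n+1}=0$ on the region $\mathcal X$ defined by the inequalities $v(y-h)\leq\varrho_h$.

Condition \eqref{NR} says that $\varrho_h\geq2v(y-h)+\frac12$. Thus $y\in\mathcal X$, and $n-1,n,n+1$ are vertices at $y$ and at every disc containing $y$. The hypothesis on $X$ and $Y$ says that $v(\alpha)$ belongs to $n$. Since $n<2y$, we have $s=v(\alpha)<\frac{k-2}2$. So Proposition \ref{criterion} applies and gives the reduction.

Write
\[
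F_n=\sum_{j\geq0}f_jX^j+\sum_{j\geq1}f_{-j}Y^j,\qquad
f_j=\frac{(-\sigma_n)^jc_{n-j}}{g_n},\qquad f_{-j}=\frac{c_{n+j}}{(-\sigma_{n+1})^jg_n}.
\]
By Proposition \ref{bound}, all $f_j$ are bounded by $1$ on $\mathcal X$. By \eqref{NR}, $r_i\geq3$, and $r_{i-1}\geq3$ if $i\geq2$. So $v_{\xi_\circ}(q_{n\pm1})\geq1$ by \eqref{q}, whenever the index is positive. Together with \eqref{gamma}, this gives the following congruences modulo $p$ at $\xi_\circ$:
\begin{equation}\label{leading}
f_0\equiv\gamma_{n-1}\tau_i,\qquad f_1\equiv-\gamma_{n-1},\qquad f_{-1}\equiv-\gamma_{n-1}\eta_i,\qquad f_j\equiv0\quad(|j|\geq2).
\end{equation}

Expand $f_j$ as in \eqref{ML}. Its regular part is congruent modulo $p$ to the constant in \eqref{leading}. Put $t=v(y-y')=v(k-k')$ and $w_h=\max\{v(y-h),v(y'-h)\}$. The coefficients $b_{h,e}$ lie in $\Lambda[1/p]$ and have valuation at least $e(2w_h+\frac12)$. So $v(b_{h,e})\geq(e+1)w_h+1$. On the other hand,
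\[
v\bigl((y-h)^{-e}-(y'-h)^{-e}\bigr)\geq t-(e+1)w_h .
\]
Therefore \eqref{leading} holds at $y$ and at $y'$, and $f_j(y)\equiv f_j(y')\bmod p^{t+1}$.

Put $x_0=x(V_{k,a_p})$ and $x_0'=x(V_{k',a_p'})$. Subtract the two equations $F_n=0$ and use Lemma \ref{constants}(2). We obtain
\[
x_0-x_0'\equiv\beta\bigl((X-X')+\beta'(Y-Y')\bigr)\bmod p^{t+1},
\]
where $\beta,\beta'$ are units and $\beta'$ has the same residue as $\eta_i(0)$. This holds for every admissible $x$. By Lemma \ref{constants}(3), two distinct residues of $\beta'$ occur. The formula now follows from \eqref{depth}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Take $a=\nu$ and $r=b-2\nu$. Then $2\leq r\leq p-3$ and $a+r\leq p-2$. So $a_1=\nu$, $\ell_1=b$ and $y=c+1$. The zeros of $g_1g_2$ are $1,\dots,\nu+1$, and $u_h(y)=1$ for each of them. By Lemma \ref{edges}(2), the first two slopes of $\cN_y$ and of $\cN_{y,0}$ are $\nu$ and $\nu+1$. Proposition \ref{criterion} gives the reduction. Theorem \ref{main1} applies with $n=1$ and $\mu^*=0$, so $m(k,a_p)\leq2$.

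If $v(y'-1)=1$, then $\delta_1(y')=0$, because $\Delta_{1,2}\geq2$. The first slope of $\cN_{y'}$ is then $\nu+1>s$, so the reduction changes. This proves (1).

In (2), sufficiency is Theorem \ref{main1}(3). Conversely, a congruence modulo $p^N$ forces $t=v(k-k')\geq N-1\geq1$, by \eqref{depth}. We may assume that $k'\neq k$. As $r\geq3$, both weights satisfy \eqref{NR}. We have $XY=q_1(y)$, so \eqref{q} gives $v(X'Y'/XY-1)=t$. Hence $X'/X-1$ or $Y'/Y-1$ has valuation at most $t$. Since $v(X)<1$ and $v(Y)<1$, Theorem \ref{main2} shows that the depth is less than $t+1$. So $t\geq N$.
\end{proof}

\section{Two examples}\label{examples}

Let $p=7$ and $\rb=\ind(\omega_2^3)\otimes\omega$. Then $a_1=1$, $a_2=3$ and $k=6y$.

\subsection{The bound for Berger's constant can be strict}
Let $k=54$ and $3<s<4$. If $v(y'-2)=1$, then Lemma \ref{edges}(2) shows that the slopes of $\cN_{y'}$ begin with $1,3,3,4$. This applies to $y=9$, and the same slopes occur in $\cN_{9,1}$. So $n=3$ and $\mu^*=\mu=1$, and Theorem \ref{main1}(1) gives the bound $3$.

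If $v(y'-2)=j\geq2$, then the slopes begin with $1$ and $\min\{2+j,5\}$. So $s$ belongs to the odd vertex $1$. Hence $m(54,a_p)\leq2$. Here $n-1$ is not a vertex of $\cN_{9,1}$.

\subsection{The depth formula can fail at a resonant weight}
Let $k=30$, $k'=72$, $a_p'=a_p$ and $\frac74<s<2$. Then $a=1$, $r=2$, $m=4$ and $m'=11$, and \eqref{NR} fails at $l=0$. Now $v_{\xi_\circ}(q_2)=0$ and $v_{\xi_\circ}(q_3)=1$. So \eqref{gamma} gives
\[
F_1=\tau_1-X-\eta_1Y+\eta_1\tau_2\,q_2(y)\,Y^2+p\,\mathcal G .
\]
Here $\mathcal G$ is a polynomial in $X$ and $Y$ whose coefficients are analytic and bounded by $1$ on the residue class of $y=5$.

The root $x_0$ has $v(x_0)=v(Y)=2-s$. From \eqref{sigma} and \eqref{q} we compute
\[
v(X-X')=s,\qquad v(Y-Y')>2,\qquad v\bigl(q_2(5)-q_2(12)\bigr)=1 .
\]
So the fourth term of $F_1$, evaluated at $x_0$, changes by an element of valuation $1+3(2-s)$. This is less than $s$, and all other terms change by elements of valuation at least $s$. The argument applies to every admissible $x$. Thus $\dep(V_{30,a_p},V_{72,a_p})=7-3s$, whereas the formula of Theorem \ref{main2} would give $s$.

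\begin{thebibliography}{LTXZ2}

\bibitem[BP]{BP} J.~Bergdall and R.~Pollack, \emph{Slopes of modular forms and the ghost conjecture}, Int. Math. Res. Not. (2019).

\bibitem[Be10]{Be10} L.~Berger, \emph{Repr\'esentations modulaires de $\mathrm{GL}_2(\Q_p)$ et repr\'esentations galoisiennes de dimension $2$}, Ast\'erisque 330 (2010).

\bibitem[Be12]{Be12} L.~Berger, \emph{Local constancy for the reduction mod $p$ of $2$-dimensional crystalline representations}, Bull. Lond. Math. Soc. 44 (2012).

\bibitem[BB]{BB} L.~Berger and C.~Breuil, \emph{Sur quelques repr\'esentations potentiellement cristallines de $\mathrm{GL}_2(\Q_p)$}, Ast\'erisque 330 (2010).

\bibitem[Bh]{Bh} S.~Bhattacharya, \emph{Reduction of certain crystalline representations and local constancy in the weight space}, arXiv:1801.07754.

\bibitem[BG]{BG} S.~Bhattacharya and E.~Ghate, \emph{Reductions of Galois representations for slopes in $(1,2)$}, Doc. Math. 20 (2015).

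\bibitem[BGV]{BGV} S.~Bhattacharya, E.~Ghate and R.~Vangala, \emph{Reductions of crystalline representations of fractional slope $<p-1$}, arXiv:2607.00930.

\bibitem[Br1]{Br1} C.~Breuil, \emph{Sur quelques repr\'esentations modulaires et $p$-adiques de $\mathrm{GL}_2(\Q_p)$, I}, Compositio Math. 138 (2003).

\bibitem[Br2]{Br2} C.~Breuil, \emph{Sur quelques repr\'esentations modulaires et $p$-adiques de $\mathrm{GL}_2(\Q_p)$, II}, J. Inst. Math. Jussieu 2 (2003).

\bibitem[BuG]{BuG} K.~Buzzard and T.~Gee, \emph{Explicit reduction modulo $p$ of certain two-dimensional crystalline representations}, Int. Math. Res. Not. (2009).

\bibitem[Ca]{Ca} H.~Carayol, \emph{Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math. 165 (1994).

\bibitem[FvdP]{FvdP} J.~Fresnel and M.~van der Put, \emph{Rigid analytic geometry and its applications}, Birkh\"auser, 2004.

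\bibitem[GK1]{GK1} A.~Ganguli and S.~Kumar, \emph{On the local constancy of certain mod $p$ Galois representations}, arXiv:2104.06974.

\bibitem[GK2]{GK2} A.~Ganguli and S.~Kumar, \emph{Determination of certain mod $p$ Galois representations using local constancy}, arXiv preprint, June 2024.

\bibitem[Gh]{Gh} E.~Ghate, \emph{A zig-zag conjecture and local constancy for Galois representations}, arXiv:1903.08996.

\bibitem[LTXZ1]{LTXZ1} R.~Liu, N.~X.~Truong, L.~Xiao and B.~Zhao, \emph{A local analogue of the ghost conjecture of Bergdall--Pollack}, arXiv:2206.15372.

\bibitem[LTXZ2]{LTXZ2} R.~Liu, N.~X.~Truong, L.~Xiao and B.~Zhao, \emph{Slopes of modular forms and geometry of eigencurves}, arXiv:2302.07697.

\bibitem[LWX]{LWX} R.~Liu, D.~Wan and L.~Xiao, \emph{The eigencurve over the boundary of weight space}, Duke Math. J. 166 (2017).

\bibitem[Pa13]{Pa13} V.~Pa\v sk\=unas, \emph{The image of Colmez's Montreal functor}, Publ. Math. IH\'ES 118 (2013).

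\bibitem[Pa15]{Pa15} V.~Pa\v sk\=unas, \emph{On the Breuil--M\'ezard conjecture}, Duke Math. J. 164 (2015).

\bibitem[Ro]{Ro} S.~Rozensztajn, \emph{An algorithm for computing the reduction of $2$-dimensional crystalline representations of $\mathrm{Gal}(\bar\Q_p/\Q_p)$}, arXiv:1603.00763.

\bibitem[To]{To} E.~Torti, \emph{Local constancy for reductions of two-dimensional crystalline representations}, arXiv:2005.01212.

\bibitem[Wa]{Wa} L.~Wang, \emph{The local and global ghost theorems in the non-generic case}, arXiv:2609.16714.

\end{thebibliography}
\end{document}
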